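# Doubling measures, escaping geodesics, and the failure of Hopf's zero–one law

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $G$ be a discrete torsion-free group of orientation-preserving isometries of $\mathbb H^n$, and let $M=\mathbb H^n/G$. Fix an origin $o$ and put $r(x)=d(x,Go)$, regarded also as a function on $M$. For $\xi\in S^{n-1}$, let $\xi_t$ be the point at distance $t$ on the ray from $o$ to $\xi$. The conical limit set is
$$L_c=\{\xi:\liminf_{t\to\infty}r(\xi_t)<\infty\}.$$
Its complement is the set of *escaping directions*. We study the interval
$$\mathcal V(G)=\{\mu(L_c):\mu\text{ is a doubling probability measure on }S^{n-1}\}.$$

For $n=2$, $\mathcal V(G)$ is the set of normalized Lebesgue measures of the conical limit sets of the quasiconformal conjugates of $G$ (Jones–Ward, §3). By Sullivan and Tukia, every quasiconformal group on the disc is quasiconformally conjugate to a Fuchsian group.

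### What was known

Hopf and Sullivan proved that $L_c$ has Lebesgue measure zero or one. Jones and Ward showed that $\mathcal V(G)=[0,1]$ for the group uniformizing the complement of the ternary Cantor set. They left open Fernández's suggestion that its Patterson–Sullivan measure might be a doubling measure carried by $L_c$. I know of no subsequent classification.

Fernández and Melián (*Escaping geodesics of Riemannian surfaces*, Acta Math., 2001) proved that the escaping directions of an infinite-area hyperbolic surface have Hausdorff dimension one. In higher dimensions, the results I know concern special classes:

- finitely generated groups in dimension three (Bishop–Jones, Gönye, Kapovich–Liu, Mj–Yang);
- regular covers of finite-volume manifolds (Mj–Yang, 2025).

To my knowledge the general case was open. The literature is cited from memory.

### What is new

**Theorem A.** *Let $n\ge3$ and suppose $M$ has infinite volume. For every $\varepsilon>0$ there is a doubling probability measure $\mu$ with*
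$$\mu(L_c)=0,\qquad \mu(B(\xi,\rho))\le C\rho^{\,n-1-\varepsilon}.$$
*In particular, the escaping directions have Hausdorff dimension $n-1$.*

In finite volume the escaping directions are countable. Thus the Fernández–Melián theorem holds in every dimension. Moreover, for $n\ge3$, $\mathcal V(G)=\{1\}$ exactly when $G$ is a lattice.

Surfaces behave differently. A *collar* will be the neighbourhood of half-width $L$ of a simple closed geodesic of length $\ell<1/10$, where $\ell\cosh L=1$. A *cusp* will be bounded by a horocycle of length one. These sets are disjoint by the collar lemma.

An **exit** is a path tending to infinity in $M$ that is not eventually in a cusp and satisfies the following condition for some $N$. Whenever it crosses a collar, starting from a point $y$ on one boundary circle and ending on the other,
$$\log(1/\ell)\le N(1+r(y)).\tag{1.1}$$

**Theorem B.** *Let $n=2$. Then $\mathcal V(G)$ is $\{0\}$, $\{1\}$ or $[0,1]$. It is $\{1\}$ if and only if $M$ has no exit.*

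This determines $\mathcal V(G)$ for every surface with ergodic geodesic flow. Some infinite-area surfaces have no exit. An example is a one-sided chain of pants whose successive cuffs have lengths $e^{-k!}$ and whose other boundary components are cusps.

**Theorem C.** *Let $n\ge2$. If*
$$\liminf_{R\to\infty}R^{-1}\log\operatorname{vol}\{x\in M:r(x)\le R\}<n-1,$$
*then $L_c$ carries a doubling measure. The hypothesis holds whenever the injectivity radius is bounded above.*

Hence $\mathcal V(G)=[0,1]$ for every noncompact $M$ whose injectivity radius is bounded above and below. This includes the Jones–Ward example, and every infinite regular cover of a closed hyperbolic manifold except the universal cover.

In the setting of Jones and Ward we obtain a complete answer.

**Theorem D.** *Let $K\subset\mathbb R$ be compact and uniformly perfect, and let $G$ uniformize $\widehat{\mathbb C}\setminus K$. If $\dim_H f(K)<1$ for some quasisymmetric homeomorphism $f$ of $\mathbb R$, then $\mathcal V(G)=[0,1]$. Otherwise $\mathcal V(G)=\{0\}$.*

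Hakobyan proved that no such $f$ exists for a middle-interval Cantor set of dimension one. So the second case occurs for sets of zero length.

**Theorem E.** *For the Jones–Ward group, every Patterson–Sullivan measure is doubling but gives $L_c$ measure zero.*

I do not obtain a geometric test separating $\{0\}$ from $[0,1]$ for every Fuchsian group.

The method is to add a drift of size less than $n-1$ to Brownian motion on $M$. Such a drift can change recurrence on $M$, while the exit law on $S^{n-1}$ stays doubling. Lemma 2.1 is essentially part of Ancona's boundary theory, and is related to Kaimanovich's Hopf dichotomy for harmonic measures. I include a direct proof.

## 2. From diffusions to doubling measures

For $z=\xi_t\ne o$, let $H(z)$ be the closed half-space that does not contain $o$ and whose boundary is perpendicular to the ray at $z$. Its open ideal boundary $S(z)$ is a cap centred at $\xi$, of radius comparable to $e^{-t}$. Every ray from $o$ ending in $S(z)$ passes at distance less than one from $z$.

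Call a continuous strong Markov process $Y$ on $\mathbb H^n$, defined for all time, *admissible* if there are $A,s>0$ such that
$$\mathbb P_x(Y\text{ hits }\overline B(z,1))\ge A^{-1}e^{-Ad(x,z)},\tag{2.1}$$
$$\mathbb P_x(Y\text{ hits }H)\le Ae^{-s\,d(x,H)}\tag{2.2}$$
for all $x,z$ and all closed half-spaces $H$. Write $p(z)=\mathbb P_o(Y\text{ hits }\overline B(z,1))$.

**Lemma 2.1.** *An admissible process converges almost surely to a point $Y_\infty\in S^{n-1}$. Its law $\omega$ under $\mathbb P_o$ has these properties.*

1. *It is doubling, $\omega(S(z))\asymp p(z)$, and $\omega(B(\xi,\rho))\le C\rho^s$. The constants depend only on $A,s,n$.*
2. *If, for some $R$, almost surely $r(Y_t)\le R$ at arbitrarily large times, then $\omega(L_c)=1$.*
3. *If $\sum_{g\in G}p(go)<\infty$, then $\omega(L_c)=0$.*

*Proof.* By (2.1) and Lévy's zero–one law, $Y$ leaves every ball. After exiting $B(o,R)$ at $\xi_R$, it remains in $H(\xi_{R/2})$ with probability at least $1-Ae^{-sR/2}$. This proves convergence.

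For $z=\xi_t$, apply (2.1) to reach $\overline B(\xi_{t+T},1)$, with $T$ a large constant, and then apply (2.2). This gives
$$\mathbb P_x(Y_\infty\in S(z))\ge c\qquad\text{if }d(x,z)\le1.\tag{2.3}$$
Hence $\omega(S(z))\ge cp(z)$.

For the reverse inequality we may assume $e^t\ge2$. Choose upper half-space coordinates with $z=e_n$, $o=e^te_n$ and $H(z)=\{|x|\le1\}$. Put
$$H_j=\{|x|\le2-2^{-j}\},\qquad a_j=\mathbb P_o(Y\text{ hits }H_j).$$
To hit $H_j$, the process first hits $\partial H_{j+1}$ at some point $x$. Fix a small $\theta>0$.

- If $x_n\ge\theta2^{-j}$, it then hits $\overline B(z,1)$ with probability at least $c(\theta2^{-j})^A$.
- If $x_n<\theta2^{-j}$, then $d(x,H_j)\ge\log(1/\theta)$.

Therefore
$$a_j\le C(2^j/\theta)^Ap(z)+A\theta^sa_{j+1}.$$
Choose $A\theta^s\le2^{-A-1}$ and iterate. We obtain $\omega(S(z))\le a_0\le Cp(z)$.

By (2.1), $p(z)\asymp p(z')$ when $d(z,z')\le1$, so $\omega$ is doubling. The power bound follows from (2.2).

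For assertion 2, choose stopping times $\tau_k\uparrow\infty$ with $r(Y_{\tau_k})\le R$ and $Y_{\tau_k}\neq o$. By (2.3), the event $Y_\infty\in S(Y_{\tau_k})$ has conditional probability at least $c$ at time $\tau_k$. By Lévy's law, infinitely many of these events occur. Thus $Y_\infty\in L_c$.

For assertion 3, the directions of rays meeting $B(go,R)$ have measure at most $C_Rp(go)$. Apply Borel–Cantelli for each integer $R$. ∎

**Proposition 2.2.** *Let $w>0$ be smooth on $M$, and let $\kappa<n-1$.*

**(a)** *Suppose $|\nabla w|\le\kappa w$. Suppose also that there are compactly supported Lipschitz functions $\chi_j$, equal to one on a fixed ball, with $\int w|\nabla\chi_j|^2\to0$. Then $1\in\mathcal V(G)$.*

**(b)** *Suppose a smooth vector field $V$ satisfies*
$$\operatorname{div}V=\beta\ge0,\qquad\beta\not\equiv0,\qquad|\nabla w+V|\le\kappa w.$$
*Then there is a doubling probability measure with $\mu(L_c)=0$ and $\mu(B(\xi,\rho))\le C\rho^{n-1-\kappa}$.*

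*Proof.* Let $b$ be a smooth field on $M$ with $|b|\le\kappa$. Lift the diffusion generated by $\mathcal L=\Delta+b\cdot\nabla$ to $\mathbb H^n$. By Girsanov's theorem it moves between neighbouring unit balls in unit time with probability bounded below. Chaining gives (2.1).

Let $\varrho$ be the signed distance from $\partial H$, positive outside $H$. Then $\Delta\varrho=(n-1)\tanh\varrho$. The function
$$F(\varrho)=\int_\varrho^\infty e^{\kappa t}(\cosh t)^{1-n}\,dt$$
satisfies $\mathcal LF=(\kappa+b\cdot\nabla\varrho)F'\le0$. Optional stopping gives (2.2) with $s=n-1-\kappa$.

For (a), take $b=\nabla w/w$. The hypothesis says that a ball has zero capacity in the weighted manifold $(M,w)$, which is the standard criterion for recurrence. Apply Lemma 2.1(2).

For (b), take $b=(\nabla w+V)/w$, so that
$$w\mathcal Lu=\operatorname{div}(w\nabla u+uV)-\beta u.$$
Let $\psi\ge0$ be smooth and compactly supported. On a smooth exhaustion $D_j$ of $M$, solve $\mathcal Lu_j=-\psi$ with zero boundary values. Then $u_j\ge0$ and its outward normal derivative is nonpositive. Integration gives
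$$\int\beta u_j\le\int w\psi.$$
The increasing limit of $u_j(x)$ is $\mathbb E_x\int_0^\infty\psi(Y_t)\,dt$. It is therefore finite somewhere, and hence everywhere by Harnack's inequality.

Choose $\psi$ whose lift dominates $\sum_g1_{B(go,2)}$. After hitting $\overline B(go,1)$, the diffusion spends expected time at least $c$ in $B(go,2)$. Thus $\sum_gp(go)<\infty$, and Lemma 2.1 applies. ∎

We also use Greene–Wu smoothing. For a 1-Lipschitz function $r$ and $\varepsilon>0$, there is a smooth $\tilde r$ with $|\tilde r-r|\le1$ and $|\nabla\tilde r|\le1+\varepsilon$.

## 3. Making geodesics escape

We need the following local fact.

**(F)** *Suppose $\operatorname{inj}(x)\ge\iota$, and $f$ is smooth, has integral zero, and is supported in $B(x,R)\subset M$. Then $f=\operatorname{div}V$ for a smooth $V$ supported in $B(x,R+1)$ with $|V|\le C(\iota,R,n)\sup|f|$.*

Indeed, take a cutoff $\psi$ supported in $B(\tilde x,R+1)\subset\mathbb H^n$ and equal to one on $B(\tilde x,R)$. Bogovskiĭ's integral formula solves the divergence equation in the larger ball for $f\psi/\sum_g\psi\circ g$, with compact support and a supremum bound. Sum the translates of this solution. They have bounded overlap.

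### 3.1. Proof of Theorem A

Use the thick–thin decomposition, with parameter less than half the Margulis constant. The thin components are uniformly separated and have two types.

- A tube is relatively compact, and its boundary is an $S^{n-2}$-bundle over a circle.
- A parabolic component lifts to the region above a continuous graph over $\mathbb R^{n-1}$. It has finite volume if its boundary in $M$ is compact.

Since $n\ge3$, all these boundaries are connected, so the thick part is connected. It is noncompact, since otherwise $M$ would have finite volume.

Take a maximal 1-separated set in the thick part and join points at distance at most three. This graph is connected, infinite and locally finite. It therefore contains a path of distinct vertices $x_0,x_1,\ldots$.

Choose uniformly bounded smooth probability densities $\beta_k$ supported in $B(x_k,1)$. By (F), there are uniformly bounded fields $V_k$, supported in $B(x_k,6)$, with
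$$\operatorname{div}V_k=\beta_k-\beta_{k+1}.\tag{3.1}$$
These balls have bounded overlap. Hence $\sum V_k$ is bounded and has divergence $\beta_0$.

Apply Proposition 2.2(b) with $w=1$ and $V=\eta\sum V_k$, for arbitrarily small $\eta>0$. The dimension statement follows from the mass distribution principle. ∎

### 3.2. A surface with an exit has $0\in\mathcal V(G)$

Outside the collars and cusps, the injectivity radius is bounded below. Take a maximal 1-separated set in that region. Following the exit and erasing loops gives distinct points $x_0,x_1,\ldots$ of this set. For each $k$, one of the following holds:

- $d(x_k,x_{k+1})\le3$;
- $x_k$ and $x_{k+1}$ are within distance one of the start and end, respectively, of a crossing satisfying (1.1).

Here we use that an excursion returning to the same boundary circle has endpoints at distance at most $1/2$.

Choose $\kappa\in[3/4,1)$ with $(1-\kappa)N\le1/2$. Put $U_k=B(x_k,6)\cup B(x_{k+1},6)$. We construct $V_k$ satisfying (3.1), and $w_k\ge0$, such that
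$$|\nabla w_k+V_k|\le\kappa w_k+Ce^{r/2}1_{U_k}.\tag{3.2}$$
For a short step, use (F) and $w_k=0$.

For a crossing, write the collar metric as $dt^2+\ell^2\cosh^2t\,d\vartheta^2$, with $\vartheta\in\mathbb R/\mathbb Z$ and entrance at $t=-L$. Let $\chi$ be a smooth cutoff with uniformly bounded derivative. It rises from zero to one within $(-L,-L+1)$ and falls back to zero within $(L-1,L)$. Put
$$u(t)=\int_t^\infty\frac{e^{-\kappa(\tau-t)}}{\ell\cosh\tau}\,d\tau,\qquad w_k=\chi u,\qquad V_k^0=\frac{\chi}{\ell\cosh t}\,\partial_t.$$
Then
$$\nabla w_k+V_k^0=(\kappa w_k+\chi'u)\,\partial_t.$$
On the last unit strip, $u\le C$. On the first, (1.1) gives
$$u\le C_\kappa\ell^{-1}e^{-\kappa L}\le C_\kappa\ell^{-(1-\kappa)}\le Ce^{r/2}.$$
Also, $\operatorname{div}V_k^0$ is a bounded probability density on the first strip minus one on the last. Two corrections from (F) now give (3.1) and (3.2).

Finally set
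$$w=e^{\tilde r/2}+\eta\sum w_k,\qquad V=\eta\sum V_k,$$
with $|\nabla\tilde r|\le1.1$. The sums are locally finite and the $U_k$ have bounded overlap. For small $\eta$ we therefore have $|\nabla w+V|\le\kappa w$. Apply Proposition 2.2(b). ∎

## 4. Completion of Theorem B

### 4.1. If $\mu(L_c)<1$ for a doubling measure, there is an exit

Write $m(z)=\mu(S(z))$ and $m(o)=1$. Doubling and reverse doubling give $A,\alpha>0$ with
$$m(z)\le Ce^{Ad(z,z')}m(z'),\qquad m(\xi_{t+h})\le Ce^{-\alpha h}m(\xi_t).$$

Choose $T$ and a compact set $F$ of escaping, non-parabolic directions such that $\mu(F)>0$ and $r\ge3$ on
$$\widehat F=\{\xi_t:\xi\in F,\ t\ge T\}.$$
Let $\mathcal W$ be a maximal 1-separated subset of $\{z:d(z,\widehat F)=2\}$.

For all but finitely many $z\in\mathcal W$, every $\zeta\in S(z)$ satisfies $\operatorname{dist}(\zeta,F)\asymp e^{-d(o,z)}$. Indeed, its ray contains a point near $z$ whose distance from $\widehat F$ is between one and three. These caps consequently have bounded overlap, so
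$$\sum_{z\in\mathcal W}m(z)<\infty.$$

Fix $N>(A+1)/\alpha$. Let $F_k$ consist of the $\xi\in F$ whose ray, after time $T$, crosses a collar with $L\ge Nk$, entering at a point $y$ with $k\le r(y)<k+1$.

The segment from $y$ to a nearest orbit point meets $\{d(\cdot,\widehat F)=2\}$. Thus $y\in B(z,k+2)$ for some $z\in\mathcal W$. Cover this ball by $Ce^k$ unit balls $B(x,1)$. Each meets boundedly many lifted collars, because these are disjoint and each contains a unit ball near $x$.

A ray that enters a given lifted collar in $B(x,1)$ and crosses it must meet its axis. By thinness of triangles, it passes within bounded distance of the nearest point $x^*$ of the axis to $x$, at least $L-C$ time units after entering. These directions have measure at most
$$Cm(x^*)\le Ce^{-\alpha L}m(x).$$
Hence
$$\mu(F_k)\le Ce^{(1+A-\alpha N)k}\sum_{z\in\mathcal W}m(z).$$

By Borel–Cantelli, some $\xi\in F$ lies in only finitely many $F_k$. Its ray escapes, so all but finitely many of its crossings satisfy $\log(1/\ell)\le L<Nr(y)$. Since $\xi$ is not parabolic, the ray is an exit after increasing $N$. ∎

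### 4.2. The process attached to a doubling measure

Let $\mu$ be doubling on the circle. Its distribution map is quasisymmetric, and has a hyperbolically bi-Lipschitz extension $\varphi$ to the disc (Douady–Earle). Let $Y$ be the image of hyperbolic Brownian motion under $\varphi^{-1}$. This device goes back to Caffarelli–Fabes–Kenig.

The exit law of $Y$ has the same null sets as $\mu$. The process is admissible: images of unit balls under $\varphi$ contain balls of fixed radius, and images of half-planes are within bounded Hausdorff distance of half-planes by the Morse lemma. It also has the following property.

**Steering.** *Given $R,\varepsilon>0$, there is $c>0$ such that the following holds. If $d(x,z)\le R$ and $\gamma$ is a ray starting at $z$, then with probability at least $c$ the process from $x$ hits $\gamma$ before leaving the $\varepsilon$-neighbourhood of $[x,z]$.*

Indeed, Brownian motion can follow $\varphi([x,z])$ through boundedly many small balls and then make a small loop around $\varphi(z)$. All these constants also work for $gY$, for every isometry $g$.

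### 4.3. If $\mu(L_c)>0$ for a doubling measure, then $1\in\mathcal V(G)$

For some $R$, the $G$-invariant set $Z=\{\xi:\liminf r(\xi_t)\le R\}$ has positive measure. It is the intersection of the decreasing open sets
$$O_k=\{\xi:r(\xi_t)<R+1/k\text{ for some }t>k\}.$$
Fatou's theorem gives $g_j\in G$ with $\mathbb P_{g_jo}(Y_\infty\in Z)\to1$. Applying Lemma 2.1 to $g_j^{-1}Y$ gives uniformly doubling probability measures $\mu_j$ with $\mu_j(Z)\to1$.

Decompose a dyadic arc $I$ into the maximal dyadic subarcs $Q$ that do not touch its endpoints. Let $\mu_j^I$ give each $Q$ mass $|Q|/|I|$, distributed proportionally to $\mu_j$. Then:

- adjacent dyadic subarcs of equal length have uniformly comparable masses;
- a dyadic subarc $J$ at an end of $I$ has mass $|J|/|I|$;
- $\mu_j^I(Z)\to1$.

Construct $\nu$ in stages, starting with the whole circle at generation $n_1=0$. Suppose the masses at generation $n_k$ are defined. Choose $j$ and $n_{k+1}>n_k$ so that, in every arc $I$ of generation $n_k$, the closed arcs of generation $n_{k+1}$ contained in $O_k$ have $\mu_j^I$-mass at least $1-2^{-k}$. Distribute $\nu(I)$ according to $\mu_j^I$ down to that generation. Then $\nu(O_k)\ge1-2^{-k}$, so $\nu(Z)=1$.

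Two adjacent dyadic arcs of equal length acquire a bounded mass ratio during the stage in which their ancestors separate. In later stages they are end arcs, and the ratio does not change. Thus $\nu$ is doubling. ∎

Sections 3.2, 4.1 and 4.3, together with convexity of $\mathcal V(G)$, prove Theorem B.

## 5. Proof of Theorem C

Choose $s$ strictly between the lower growth rate and $n-1$. Put $w=e^{-s\tilde r}$ and $\chi_R=\min(1,(R-r)_+)$. Along a sequence $R\to\infty$,
$$\int w|\nabla\chi_R|^2\le Ce^{-sR}\operatorname{vol}\{r\le R\}\longrightarrow0.$$
Proposition 2.2(a) applies.

Now suppose $\operatorname{inj}\le R_0$. The Dirichlet domain $D$ centred at $o$ is convex and contains no ball of radius $R_0+1$. So every point $\xi_u$ is within $R_0+3$ of a point $z$ with $B(z,1)\cap D=\varnothing$.

For $t\ge u+R_0+4$, the cap $S(z)$ misses $A_t=\{\xi:\xi_t\in D\}$. Thus $A_t$ is uniformly porous at all scales between $Ce^{-t}$ and one. Iterating over these scales gives $|A_t|\le Ce^{-\varepsilon t}$ for some $\varepsilon\in(0,1)$. Polar integration gives
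$$\operatorname{vol}\{r\le R\}=\operatorname{vol}(D\cap B(o,R))\le Ce^{(n-1-\varepsilon)R}.\qquad∎$$

## 6. Proof of Theorem D

A uniformly perfect set has positive capacity. Thus $L_c$ has zero length by the Hopf–Sullivan theorem, and $0\in\mathcal V(G)$.

### 6.1. Reduction to a reflection group

The upper half-plane in $\widehat{\mathbb C}\setminus K$ lifts to the interior of a convex polygon $P$ bounded by complete geodesics. Let $E$ be its ideal boundary. Reflections in its sides generate a group $\widehat G$ containing $G$ with index two. The folding map $\pi:\mathbb H^2\to P$, equal to $g^{-1}$ on $gP$, is 1-Lipschitz.

Uniform perfectness gives a positive lower bound on the lengths of essential closed curves (Pommerenke). An arc joining two different sides doubles to such a curve, so the sides are uniformly separated.

Work in the disc with $o$ inside $P$. Define $j:\partial P\to S^1$ by fixing $E$ and mapping each side at constant speed to the arc beneath it. The inverse of $j$ is Lipschitz, and $j$ is uniformly Lipschitz on each side. For $x,y\in\partial P$ not on a common side, separation gives
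$$|x-y|\ge c\max(1-|x|,1-|y|).$$
Since $|j(x)-x|\le C(1-|x|)$, it follows that $j$ is bi-Lipschitz.

Thus $P$ is a quasidisc. Its Riemann map followed by $j$ is a quasisymmetric circle map taking $K$ to $E$.

If $f$ is quasisymmetric, the convex hull $P'$ of $f(E)$ also has uniformly separated sides, by control of cross-ratios. The map $j'^{-1}\circ f\circ j$ extends quasiconformally to $P\to P'$. By reflection it extends to a quasiconformal conjugacy of the groups, which preserves $\mathcal V$.

It therefore suffices to prove the next two statements.

### 6.2. If $\dim_H E<1$, then $1\in\mathcal V(G)$

Choose $s\in(\dim_H E,1)$. Let $w$ be a smoothing of $e^{-s\,d(o,\pi x)}$ with $\sup|\nabla\log w|<1$. Cover $E$ by finitely many caps $S(z_i)$ with $\sum e^{-s\,d(o,z_i)}$ arbitrarily small. The function
$$\chi(x)=\min\Bigl(1,d\bigl(\pi x,\textstyle\bigcup_iH(z_i)\bigr)\Bigr)$$
has compact support on $M$ and equals one on a fixed ball.

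At arclength $u$ from $z_i$ along $\partial H(z_i)$, the distance to $o$ is at least $d(o,z_i)+|u|-C$. Integrating over the unit strips along these geodesics gives
$$\int w|\nabla\chi|^2\le C\sum e^{-s\,d(o,z_i)}.$$
Apply Proposition 2.2(a). ∎

### 6.3. If $\mu(L_c)>0$ for a doubling measure, then $\dim_H f(E)<1$ for some quasisymmetric $f$

Use the upper half-plane model with $\infty\in E$. Take $Y$ from §4.2 and put $X=\pi(Y)$. By steering and Lévy's law, $X$ almost surely leaves each compact subset of $P$.

Fix $h>0$ and say that $X$ is *absorbed* when its height is at most $h$. Let $D(a,t)$ be the Euclidean half-disc with real centre $a$ and radius $t$. For real $a\in E$, the segment $\gamma(a,t)=a+i(0,t]$ lies in $P$. Define
$$q(a,t)=\inf_{\pi z\in\gamma(a,t)}\mathbb P_z\bigl(X\text{ is absorbed before leaving }D(a,2t)\bigr).$$
For a closed interval $I$, let $q(I)=\sup_{a\in E\cap I}q(a,|I|)$, with $q(I)=0$ if $I$ misses $E$. All constants below are independent of $h$.

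**Step 1. For each $I$, $q(I)\to0$ as $h\to0$.**

Suppose not. Fix $a_0\in E\cap I$, and put $x_0=a_0+i|I|$ and $D=D(a_0,10|I|)$. By steering, from every lift of $x_0$ the process is absorbed before leaving $D$ with probability at least $cq(I)$. Letting $h\to0$ along a suitable sequence shows that
$$v_0(z)=\mathbb P_z(X\text{ never leaves }D)$$
is bounded below by a positive constant on $\widehat Gx_0$.

In the coordinate $\varphi$, the function $v_0$ is subharmonic. Its least harmonic majorant is $v(z)=\mathbb P_z(X\text{ eventually stays in }D)$, whose boundary values are zero or one almost everywhere. By Littlewood's theorem, $v_0$ and $v$ have the same radial limits almost everywhere.

On $\{r\le R\}$, Harnack's inequality gives $v\ge c_R$, and steering gives $v_0\le1-c_R$. At a conical point, a common radial limit can therefore be neither zero nor one. This contradicts $\mu(L_c)>0$.

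**Step 2. There are an integer $N\ge1000$ and $q_0\in(0,1)$ with the following property.** *If every point of $[a-t/4,a+t/4]$ is within $t/N$ of some $a'\in E$ with $q(a',t/N)\ge\lambda$, then*
$$q(a,t)\ge\min(8\lambda,q_0).\tag{6.1}$$

Rescale so that $t=N$. Let $\mathcal B$ be the union of the segments $\gamma(a',1)$ over these points $a'$. We first prove:

$(*)$ *Suppose $X$ starts at $u+iy$, where $y\le R$, $R\ge1$, and $|u-a|+10R\le N/4$. With probability at least $c_1$, it hits $\mathcal B$ or is absorbed before leaving $D(u,10R)$. The constant $c_1$ is independent of $N$.*

If $1/2\le y\le2$, this is steering.

If $y<1/2$, the process lies between two segments of $\mathcal B$, each within horizontal distance two. It must hit one, be absorbed, or reach height $1/2$. In the last event, use the first case.

If $y>2$, let $gP$ be the starting tile. Steering downwards a fixed distance and applying (2.2) shows that $g^{-1}Y$ stays in $D(u,2y)$ forever with probability at least $c$. On this event it reaches height two. Until then it coincides with $X$, because the sides of $P$ in this half-disc have height at most one. The first case now proves $(*)$.

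Start anywhere on $\gamma(a,N)$. Steer down to $\gamma(a,N/1000)$ and apply $(*)$. With probability at least $c_2$, independent of $N$, the process is absorbed or reaches some $\gamma(a',1)$ with $|a'-a|\le N/100$, without leaving $D(a,2N)$.

Next consider its exits from $D(a',20^k)$ for $1\le k\le m$, where $m$ is maximal with $20^{m+1}\le N/10$. By $(*)$ and the definition of $q$, after each exit it is absorbed before the next exit with conditional probability at least $c_1\lambda$. Hence
$$q(a,N)\ge c_2\bigl(1-(1-c_1\lambda)^m\bigr)\ge\tfrac12c_2\min(1,mc_1\lambda).$$
Taking $N$ large proves (6.1).

**Step 3. Construction of $f$.**

Divide an interval $I$ into $N$ equal children. Steering down vertical segments gives $q(J)\le C_2q(I)$ for every child $J$, with $C_2\ge1$.

If $q(I)<q_0$, some child other than the two end children satisfies
$$q(J)\le q(I)/8.\tag{6.2}$$
Otherwise, apply (6.1) at a point of $E$ in a central child, with some $\lambda>q(I)/8$, to get a contradiction.

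We use a Kahane-type construction. Put $\eta=1/(8NC_2)$ and give each interval $[k,k+1]$ mass one. In every $N$-adic subinterval, choose one non-end child as *favoured*. Give each other child the fraction $\eta$ of the mass, and give the favoured child the rest.

Any measure $\nu$ obtained this way is doubling, because adjacent intervals of equal generation have mass ratio in $[\eta,\eta^{-1}]$. Its distribution function $f$ is therefore quasisymmetric.

Let $g(I)$ denote the generation of $I$. Given $I_0$, use Step 1 to choose $h$ with $q(I_0)\le q_0/2$. As long as $q(I)<q_0$, favour a child satisfying (6.2). Then
$$\sum_{J\text{ child of }I}\nu(J)q(J)\le\tfrac14\nu(I)q(I).$$
Stop when $q(I)\ge q_0$. Intervals that meet $E$ and have length at most $h$ have $q=1$. So the stopping intervals form a finite cover of $E\cap I_0$, and
$$\sum_{I\text{ stopping}}4^{g(I)}\nu(I)\le\tfrac12\,4^{g(I_0)}\nu(I_0).$$

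Restart in each stopping interval with a new $h$, and make arbitrary choices in intervals missing $E$. We obtain covers of $E\cap[k,k+1]$ for which $\sum4^{g(I)}\nu(I)\to0$.

Define $\varepsilon>0$ by $\eta^{-\varepsilon}=4$. Since $\nu(I)\ge\eta^{g(I)}$,
$$|f(I)|^{1-\varepsilon}\le4^{g(I)}\nu(I).$$
Thus $\dim_H f(E)\le1-\varepsilon$. This proves Theorem D. ∎

## 7. Proof of Theorem E

Let $K$ be the ternary Cantor set and $\Omega=\widehat{\mathbb C}\setminus K$. The critical exponent satisfies $1/2\le\delta<1$ (Jones–Ward, §5). Put $\lambda=\delta(1-\delta)\in(0,1/4]$.

Let $(\mu_x)$ be an invariant $\delta$-conformal density and put $\phi(x)=\|\mu_x\|$. In the hyperbolic metric,
$$\Delta\phi=-\lambda\phi,\qquad|\nabla\log\phi|\le\delta.$$

**The measure is doubling.** The hyperbolic density near $K$ is comparable to $1/\operatorname{dist}(\cdot,K)$. By self-similarity, the injectivity radius is bounded above and below.

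We claim that $\mu_z(S(z))\ge c\phi(z)$. Otherwise, move a sequence of bad points to $o$ and pass to limits of the conjugated groups and normalized measures. The limit group is discrete and has bounded injectivity radius, so it acts minimally on the circle. Yet it has a nonzero conformal measure vanishing on an open semicircle, which is impossible.

Consequently $\mu_o(S(z))\asymp e^{-\delta d(o,z)}\phi(z)$. Since $\log\phi$ is Lipschitz, $\mu_o$ is doubling.

**The conical set is null.** We show that $(\Omega,\phi^2)$ has positive capacity. Since $3K=K\cup(K+2)$, the domain $\Omega'=3\Omega$ lies in $\Omega$ and is symmetric about $\operatorname{Re}z=3/2$. Use the coordinate
$$\zeta=\frac{2z-3-\sqrt3}{2z-3+\sqrt3},\qquad R=2+\sqrt3.$$
The symmetry line becomes the unit circle $\Gamma$. The interval $[0,1]$ becomes the real slit $|\zeta|\ge R$, and $[2,3]$ becomes $[-1/R,1/R]$.

Let $\rho\le\sigma$ be the hyperbolic densities of $\Omega$ and $\Omega'$, and put $h=\rho/\sigma$. Derivatives are now Euclidean, and the integral identities below are conformally invariant. We have
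$$\Delta h\ge-(\sigma^2-\rho^2),\qquad|\nabla h|\le\sigma(1-h^2).\tag{7.1}$$
The first inequality follows from $\Delta\log h=\rho^2-\sigma^2$. The second is the Schwarz–Pick bound $|F''(0)|\le2(1-|F'(0)|^2)$, applied to a lift $F$ of the inclusion with $F(0)=0$.

Symmetrize $\phi(z/3)$ across $\Gamma$. This gives $v>0$ with $\Delta v=-\lambda\sigma^2v$, $|\nabla\log v|\le\sigma$, and zero normal derivative on $\Gamma$. Put
$$c=0.32\lambda,\qquad Z=-\nabla\log v+c\nabla h.$$
Since $3c+c^2\le\lambda$, (7.1) gives
$$\operatorname{div}Z-|Z|^2\ge\lambda\sigma^2-(3c+c^2)(\sigma^2-\rho^2)\ge\lambda\rho^2.$$
For $u$ compactly supported in $\Omega$, integrate $|\nabla u+uZ|^2\ge0$ outside $\Gamma$. With $\partial_\nu$ the derivative in the direction of increasing $|\zeta|$, we obtain
$$\int_{|\zeta|>1}(|\nabla u|^2-\lambda\rho^2u^2)\ge c\int_\Gamma u^2\,\partial_\nu h.\tag{7.2}$$

We use three estimates on $\Gamma$.

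1. The annulus $1/R<|\zeta|<R$ lies in $\Omega'$, so $\sigma\le\pi/(2\log R)<1.2$.
2. The map $R\tanh$ sends the strip $|\operatorname{Im}s|<\pi/2$ into $\Omega$. Hence $\rho\le\sqrt{1+R^{-2}}/(R-R^{-1})<0.3$.
3. Round discs in $\Omega$ are hyperbolically convex (Jørgensen's theorem). For $\zeta\in\Gamma$, apply this to the disc with diameter $[-R\zeta,\zeta]$. It gives $\partial_\nu\log\rho\ge-2/(R+1)$.

Symmetry gives $\partial_\nu\log\sigma=-1$. Therefore
$$\partial_\nu h\ge\frac\rho\sigma\cdot\frac{R-1}{R+1}=\frac{\rho}{\sqrt3\,\sigma}\ge0.48\rho.$$
Also, $\Delta\log(\rho\phi)\ge(1-\delta)\rho^2\ge0$. By subharmonicity,
$$\int_{|\zeta|<1}\rho^2\phi^2\le\tfrac12\int_\Gamma\rho^2\phi^2\le0.15\int_\Gamma\rho\phi^2.$$

Let $\chi$ be compactly supported and equal to one on $|\zeta|\le1$. Applying (7.2) to $u=\chi\phi$ gives
$$\int_\Omega\phi^2|\nabla\chi|^2=\int_\Omega(|\nabla u|^2-\lambda\rho^2u^2)\ge(0.1536-0.15)\lambda\int_\Gamma\rho\phi^2>0.$$

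The capacity is therefore positive, so $\Delta_{\rm hyp}+\lambda$ has a finite Green function on $\Omega$. This is the sum over $G$ of its Green function on $\mathbb H^2$. Because $\delta\ge1/2$, the latter is comparable to $e^{-\delta d(x,y)}$ for $d(x,y)\ge1$. Hence
$$\sum_{g\in G}e^{-\delta d(o,go)}<\infty.$$
By Sullivan's shadow lemma, the directions of rays meeting $B(go,T)$ have $\mu_o$-measure at most $C_Te^{-\delta d(o,go)}$. Borel–Cantelli gives $\mu_o(L_c)=0$. ∎
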